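\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=80pt]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Kaluza--Klein towers from entropy concavity:\\ sharp upper bounds in negative effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

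\begin{abstract}
Under the Reduced Energy Condition, the equations of motion of a warped compactification imply an entropy concavity property whose only curvature parameter is the cosmological constant $\Lambda$. This is known to bound the first spin-two Kaluza--Klein mass from below. We show that it bounds every spin-two mass from above, with no dependence on the warping or on the internal dimension.

We prove the optimal Buser inequality in negative effective dimension, which is saturated by two-brane Karch--Randall models. We extend it to the whole tower with the optimal leading constant, and deduce $m_k^2+|\Lambda|/2\leqslant\pi^2k^2(m_1^2+|\Lambda|/2)$. For compact internal spaces and four or more external dimensions, we also prove the sharp gap bound $m_{k+1}^2\leqslant4m_k^2+\frac32|\Lambda|$. D-brane singularities are allowed.

As an application, we obtain a necessary and sufficient geometric condition for scale separation in the spin-two sector.
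\end{abstract}

\tableofcontents

\section{Introduction}

Consider a compactification on an $n$-dimensional internal space $X$,
\begin{equation}\label{eq:metric}
\dd s_D^2=\ee^{2A}(\dd s_d^2+\dd s_n^2)\,.
\end{equation}
The squared masses $0=m_0^2\leqslant m_1^2\leqslant\dots$ of its spin-two Kaluza--Klein (KK) fields are the eigenvalues of the Laplacian on $X$ weighted by $\ee^f$, with $f=(D-2)A$ \cite{BE}. They can seldom be computed, so one would like to know what the equations of motion alone say about them.

De Luca, De Ponti, Mondino and Tomasiello \cite{DDMT} rewrote the internal Einstein equations as concavity of the Tsallis entropy along optimal transport. When matter obeys the Reduced Energy Condition (REC), this yields the curvature-dimension condition $\CD(\Lambda,2-d)$, with negative effective dimension $2-d$. From it they obtained a mass bound that does not involve the warping. If $\Lambda=-(d-1)/L^2$ and $\mathrm{diam}\,X\leqslant\pi L$, then
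\begin{equation}\label{eq:lower}
m_1^2\geqslant\B(\mathrm{diam}\,X)\,,
\end{equation}
where $\B(\ell)$ is the first non-zero Neumann eigenvalue of $[-\ell/2,\ell/2]$ with weight $\cos^{1-d}(x/L)$. This is \cite[Th.~6.16]{DDMT}, which extends a theorem of Calderon \cite{Cal} to singular spaces.

The bound \eqref{eq:lower} controls one mass from one side, and a companion upper bound was left open in \cite[Sec.~1.2]{DDMT}. In this paper we show that the same entropy condition bounds every mass from above, whatever the diameter.

\subsection{KK masses and the Cheeger constant}

Let $h$ be the Cheeger constant of $X$, so that $m_1\geqslant h/2$. The general upper bound available so far is \cite{DDMT21,DM}
\begin{equation}\label{eq:old}
m_1^2\leqslant\max\Big\{\frac{21}{10}h\sqrt K,\ \frac{22}5h^2\Big\}\,,\qquad K=|\Lambda|+(D-2)\sup|\dd A|^2\,.
\end{equation}
Following Liu \cite{Liu}, it was shown in \cite{DDMT21} that $m_k^2<\frac{2816}5k^2m_1^2$ when $m_1^2\gg K$. The constant $K$ is large when the warping is steep, and infinite in the presence of D6-branes. The later bound of \cite{DDMT23} also contains $\sup|\dd A|$, and those of \cite{DDMT25} require curvature bounds of positive effective dimension.

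Our first result (Th.~\ref{th:first}) is
\begin{equation}\label{eq:first}
m_1^2\leqslant\B(\ell_h)\,,\qquad\text{where}\quad\int_0^{\ell_h/2}\cos^{1-d}(x/L)\,\dd x=\frac1h\,.
\end{equation}
Thus the function in \eqref{eq:lower} also gives an upper bound. It is attained for every $d\geqslant3$, $\Lambda<0$ and $h>0$.

Our second result (Th.~\ref{th:tower}) covers the whole tower:
\begin{equation}\label{eq:tower}
m_k^2+\frac{|\Lambda|}2\ \leqslant\ \frac{\pi^2k^2}4\big(h^2+2|\Lambda|\big)\ \leqslant\ \pi^2k^2\Big(m_1^2+\frac{|\Lambda|}2\Big)\,.
\end{equation}
The coefficient of $h^2$ is optimal for every $k$. In the ratio bound, the warping has disappeared and $2816/5$ has become $\pi^2$.

Inequalities of this type go back to Buser \cite{Bus}, who used hypersurfaces parallel to a Cheeger minimizer. Agol refined the method, and Benson extended it to higher eigenvalues (see \cite{Ben} for both). The optimal constant $\pi^2/4$ was recently found for $k=1$ on closed unweighted manifolds with $\Ric\geqslant0$ \cite{sharp}; that inequality is a special case of \eqref{eq:tower}. Volume comparison for parallel hypersurfaces in negative dimension is due to Milman \cite{Mil}.

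We follow the same broad strategy. However, a minimizer need not exist in our setting, and giving a meaning to its mean curvature on a singular space is a substantial task \cite{APPS}. We replace it with a pair of sets that are as large as possible at a fixed small distance. An exchange argument between transport rays then plays the role of constant mean curvature.

\subsection{Gaps in the tower}

Our third result (Th.~\ref{th:gap}) says that, for $d\geqslant4$ and compact $X$, consecutive massive levels satisfy
\begin{equation}\label{eq:gap}
m_{k+1}^2\leqslant4m_k^2+\tfrac32|\Lambda|\,.
\end{equation}
Both constants are sharp. The factor $4$ was found by Bonifacio and Hinterbichler \cite{BH} for unwarped Ricci-flat compactifications. Tang and Zhang \cite{TZ} proved $\lambda_2\leqslant4\lambda_1$ and $\lambda_3\leqslant9\lambda_1$ for convex Euclidean domains. We borrow from these works the idea of expanding the square of an eigenfunction. The new point is that the negative term produced by the warping can be absorbed when $d\geqslant4$. Sum rules and tower bounds for supersymmetric AdS$_5$ vacua appear in \cite{HK}.

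Our results have limits. We assume a finite Planck mass and the auxiliary regularity condition of \cite[Th.~6.16]{DDMT} (Def.~\ref{def:adm} below). O-plane singularities, which violate entropy concavity, are not covered. We do not claim that the term $2|\Lambda|$ or the last factor $\pi^2$ in \eqref{eq:tower} is optimal.

We fix the setting in Sec.~\ref{sec:eom} and reduce the problem to one dimension in Sec.~\ref{sec:ot}. The bounds are proved in Sec.~\ref{sec:bounds} and applied to scale separation in Sec.~\ref{sec:scale}. Two one-dimensional computations are left to the appendices.

\section{Equations of motion and model spaces}\label{sec:eom}

\subsection{Entropy concavity}

Throughout, $d\geqslant3$ and the external Ricci tensor is $\Lambda g_{\mu\nu}$, with $\Lambda\leqslant0$. The internal Einstein equations and the REC give \cite[Sec.~2]{DDMT}
\begin{equation}\label{eq:rec}
\Ric-\Hess f+\frac{\dd f\otimes\dd f}{n+d-2}\geqslant\Lambda g\,.
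\end{equation}

The entropic form of \eqref{eq:rec} makes sense on a metric measure space $(X,\sfd,\mm)$. For $N\in[2-d,0)$ put
\begin{equation}\label{eq:nu}
\nu=1-N\,,\qquad\kappa^2=|\Lambda|/\nu\,,\qquad\sigma_s(\ell)=\frac{\sin s\kappa\ell}{\sin\kappa\ell}\,,\qquad\tau_s=s^{1/N}\sigma_s^{1-1/N}\,.
\end{equation}
Here $\sigma_s=\infty$ if $\kappa\ell\geqslant\pi$, and $\sigma_s=s$ if $\kappa\ell=0$. The space is $\CD(\Lambda,2-d)$ \cite{Ohta} if any two measures $\rho_0\mm,\rho_1\mm\in\mathcal P_2(X)$ are joined by a Wasserstein geodesic $\rho_s\mm$, with optimal coupling $\varpi$, such that
\begin{equation}\label{eq:CD}
\int\rho_s^{1-\frac1N}\dd\mm\leqslant\int\Big[\tau_{1-s}(\sfd(x,y))\,\rho_0(x)^{-\frac1N}+\tau_s(\sfd(x,y))\,\rho_1(y)^{-\frac1N}\Big]\dd\varpi
\end{equation}
for all $s\in(0,1)$ and all such $N$. The left side is a decreasing affine function of the Tsallis entropy. The condition becomes weaker as $d$ decreases or $|\Lambda|$ increases.

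\begin{definition}\label{def:adm}
A space $(X,\sfd,\mm)$ is \emph{admissible} if it is not a point, $\mm$ is a probability measure with full support, and $X$ is both $\CD(\Lambda,2-d)$ and $\RCD(K_0,N_0)$ for some $K_0\in\R$, $N_0\in(1,\infty)$.
\end{definition}

The constants $K_0,N_0$ never enter our bounds. Compact weighted manifolds satisfying \eqref{eq:rec} are admissible, also when they have a convex boundary. So are the exact D-brane spaces of finite weighted volume that satisfy \eqref{eq:rec} \cite[Cor.~6.15]{DDMT}. We do not assume compactness, so we define
\[
m_k^2=\inf_{\substack{V\subset W^{1,2}\\ \dim V=k+1}}\ \sup_{0\neq u\in V}\frac{\int|\nabla u|^2\dd\mm}{\int u^2\dd\mm}\,,\qquad h=\inf_{0<\mm(E)<1}\frac{\mathrm{Per}(E)}{\min\{\mm(E),1-\mm(E)\}}\,.
\]
Cheeger's inequality $h^2\leqslant4m_1^2$ holds in this generality \cite[App.~A]{DM}.

\subsection{Karch--Randall slabs}

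Let $\Lambda<0$ and $\nu\geqslant2$, with $\kappa$ as in \eqref{eq:nu}. For $c\in\R$ set
\[
S(t)=\frac{\sin\kappa t}\kappa\,,\qquad j_c=\cos\kappa t-c\,S(t)\,,\qquad J_c=j_c^{-\nu}\,,\qquad t_\pm=\frac1\kappa\Big(\pm\frac\pi2-\arctan\frac c\kappa\Big)\,.
\]
On $(t_-,t_+)$ the weight $J_c$ is positive and convex. It has $J_c(0)=1$, is not integrable at $t_\pm$, and is a multiple of a translate of $J_0$.

The map $u\mapsto\sqrt{J_c}\,u'$ identifies the non-zero Neumann spectrum of $([a,b],J_c\,\dd t)$ with the Dirichlet spectrum on $[a,b]$ of
\begin{equation}\label{eq:schr}
-\partial_t^2+\frac{\nu(\nu-2)}4\Big(\frac{j_c'}{j_c}\Big)^2-\frac{|\Lambda|}2\,.
\end{equation}
For $\nu=2$ the potential is constant.

Now take $\nu=d-1$, so that $\kappa=1/L$. We call $([-\ell/2,\ell/2],J_0\,\dd t)$ the \emph{slab} of length $\ell<\pi L$. It is the internal space of a portion of AdS$_{d+1}$ between two Karch--Randall branes \cite{KR}, and it saturates \eqref{eq:rec}. Its first mass is $m_1^2=\B(\ell)$, and we set $\B(\pi L)=0$. Since $J_0\geqslant J_0(0)=1$, its Cheeger constant is attained by the central cut:
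\begin{equation}\label{eq:hslab}
\frac1h=\int_0^{\ell/2}J_0\,\dd t\,.
\end{equation}

\section{Optimal transport and separated sets}\label{sec:ot}

In this section $X$ is admissible, $\Lambda<0$, and $\nu\in[2,d-1]$ is fixed.

\subsection{Needles}

An $\RCD(K_0,N_0)$ space is proper, geodesic and non-branching \cite{Deng}. Two absolutely continuous measures in $\mathcal P_2(X)$ are joined by a unique optimal dynamical plan \cite{GRS}.

Let $\varphi$ be $1$-Lipschitz. A \emph{needle} is a maximal unit-speed geodesic $\gamma:(a,b)\to X$ with $\varphi(\gamma(t))=t$. Non-branching implies that distinct needles are disjoint. It also implies:
\begin{itemize}
\item[(N)] If $x$ and $z$ lie on needles and $|\varphi(x)-\varphi(z)|=\sfd(x,z)$, then they lie on the same needle.
\end{itemize}

We use the following form of the localization theorem \cite{Kla,CM17,CM20}. If every point lies in the closure of a needle, there is a probability measure $\qq$ on the set $Q$ of needles such that
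\begin{equation}\label{eq:dis}
\mm=\int_Q\mm_\alpha\,\dd\qq(\alpha)\,,\qquad\mm_\alpha=(\gamma_\alpha)_\sharp(w_\alpha\,\dd t)\,.
\end{equation}
For almost every $\alpha$, $w_\alpha$ is a $\CD(K_0,N_0)$ probability density on $(a_\alpha,b_\alpha)$. In particular it is positive and continuous, it has finite limits at the ends, and $w_\alpha\leqslant C(K_0,N_0,\delta)$ whenever $b_\alpha-a_\alpha\geqslant\delta$.

Entropy concavity passes to the needles. This was noted in the proof of \cite[Th.~6.16]{DDMT}; we spell out the argument, which is that of \cite[Th.~4.2]{CM17}.

\begin{lemma}\label{lem:needle}
For almost every $\alpha$, the function $y=w_\alpha^{-1/\nu}$ satisfies $y''+\kappa^2y\geqslant0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $t_0<t_1<t_0+\pi/\kappa$, numbers $e_0,e_1>0$ and a small $\delta>0$. Let $t_s,e_s$ be the linear interpolants. Take any set $\F$ of needles, of positive measure, that are defined on $[t_0,t_1+\delta e_1]$. By exhaustion we may assume that these segments lie in a bounded set and that $w_\alpha^{\pm1}$ are uniformly bounded on them.

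Let $\mu_s$ be the average over $\F$ of the uniform measures on $\gamma_\alpha([t_s,t_s+\delta e_s])$. Since $\sfd(x,z)\geqslant|\varphi(x)-\varphi(z)|$, the affine motion along the needles is optimal. By uniqueness, \eqref{eq:CD} applies to it, with $\rho_s=(\qq(\F)\,\delta\,e_sw_\alpha)^{-1}$.

As $\F$ is arbitrary, the inequality holds on almost every needle, for all rational values of the parameters. Letting $\delta\to0$ and using continuity, we get for all values
\[
(e_sw_\alpha(t_s))^{1/N}\leqslant\tau_{1-s}\,(e_0w_\alpha(t_0))^{1/N}+\tau_s\,(e_1w_\alpha(t_1))^{1/N}\,,
\]
with coefficients evaluated at $t_1-t_0$. Choose $(1-s)e_0=\sigma_{1-s}\,y(t_0)$ and $se_1=\sigma_s\,y(t_1)$. The right side becomes $e_s$, and the inequality reads $y(t_s)\leqslant\sigma_{1-s}\,y(t_0)+\sigma_s\,y(t_1)$. This is equivalent to the claim.
\end{proof}

\subsection{Reduction to one dimension}

The function in the next proposition stands in for the signed distance from a Cheeger minimizer. The factor $\theta$ measures how far its level sets fall below the model area.

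\begin{proposition}\label{prop:red}
For every $\bar h>h$ there are $c\geqslant0$, $P>0$ and a $1$-Lipschitz function $\varphi$ such that $\mu:=P^{-1}\varphi_\sharp\mm$ satisfies:
\begin{enumerate}
\item[(i)] on $(t_-,t_+)$ we have $\mu=\theta J_c\,\dd t$, where $0\leqslant\theta\leqslant1$ is non-decreasing for $t<0$ and non-increasing for $t>0$;
\item[(ii)] $\mu((-\infty,0))\geqslant1/\bar h$ and $\mu((0,\infty))\geqslant1/\bar h$;
\item[(iii)] $\big|\int_0^t\theta J_c\big|\geqslant(1-\ee^{-h|t|})/\bar h$ for all $t\in(t_-,t_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sfd_E$ for the distance from a set $E$. The perimeter is the $L^1$ relaxation of the lower Minkowski content \cite{ADG}. Hence there are a set $E$ with $v=\mm(E)\in(0,1)$, and a sequence $r\to0$, along which
\[
\mm(\sfd_E<2r)\leqslant v+2rP\,,\qquad P:=\bar h\min\{v,1-v\}\,.
\]
In the first three steps, $r$ is a fixed small term of this sequence.

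\textbf{Step 1: a maximal pair of sets.}
Call a $1$-Lipschitz function $\psi$ a competitor if
\[
\mm(\psi\leqslant-r)\geqslant v\,,\qquad\mm(\psi\geqslant r)\geqslant1-v-2rP\,.
\]
The function $\sfd_E-r$ is one. Every competitor takes both signs on a fixed large ball, so competitors are locally bounded, uniformly in $r$. Both measures are upper semicontinuous under pointwise convergence of $\psi$. By Arzel\`a--Ascoli, some competitor $\psi$ maximizes their sum.

Let $E_+$ be the set of points at distance at least $2r$ from $\{\psi\leqslant-r\}$, and let $E_-=\{\sfd_{E_+}\geqslant2r\}$. Then $E_+=\{\sfd_{E_-}\geqslant2r\}$. Define
\[
\varphi=r-\sfd_{E_+}\ \text{ on }E_-\,,\qquad\varphi=\sfd_{E_-}-r\ \text{ elsewhere}.
\]
The two formulas agree on $\partial E_-$, so $\varphi$ is $1$-Lipschitz. We have $\{\pm\varphi\geqslant r\}=E_\pm\supset\{\pm\psi\geqslant r\}$, so $\varphi$ is also a maximizer.

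Along a shortest path from $E_-$ to a point outside it, $\varphi$ grows at unit speed. The same is true along a shortest path from a point of $E_-$ to $E_+$. Hence \eqref{eq:dis} applies. Moreover, every needle in
\[
Q_+=\{b_\alpha>r\}\qquad\text{or}\qquad Q_-=\{a_\alpha<-r\}
\]
is defined on all of $(-r,r)$. Both $Q_\pm$ have positive measure, because $E_\pm$ do. On their union put $\varrho_\alpha=w_\alpha(r)/w_\alpha(-r)$. This ratio is positive on $Q_+$ and finite on $Q_-$.

\textbf{Step 2: exchanging needles.}
We claim that
\begin{equation}\label{eq:cmc}
\operatorname*{ess\,sup}_{Q_+}\varrho\ \leqslant\ \operatorname*{ess\,inf}_{Q_-}\varrho\,.
\end{equation}
Suppose not, and take $\varrho_0$ strictly between the two numbers. By inner regularity there is a compact set $C\subset\{\varphi>r\}$ of positive measure, lying on needles with $\varrho>\varrho_0$. Likewise there is a compact set $C'\subset\{\varphi<-r\}$ of positive measure, lying on needles with $\varrho<\varrho_0$.

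Let $\F\subset Q_+$ and $\F'\subset Q_-$ be the sets of needles meeting $C$ and $C'$. They are disjoint and have positive measure. Define
\[
\underline\varphi=\max_{z\in C}\big(\varphi(z)-\sfd(\cdot,z)\big)\leqslant\varphi\,,\qquad\overline\varphi=\min_{z\in C'}\big(\varphi(z)+\sfd(\cdot,z)\big)\geqslant\varphi\,.
\]
By (N), $\underline\varphi<\varphi$ at all points of a needle outside $\F$, and $\overline\varphi>\varphi$ at all points of a needle outside $\F'$. On a needle in $\F$ we have $\underline\varphi=\varphi$ near the range $-r\leqslant t\leqslant r$. On a needle in $\F'$ we have $\overline\varphi=\varphi$ near that range.

For $s,s'>0$ and small $\eta>0$, consider the $1$-Lipschitz function
\[
\varphi_\eta=\min\big\{\max\{\varphi,\ \underline\varphi+\eta s\},\ \overline\varphi-\eta s'\big\}\,.
\]
It differs from $\varphi$ by $O(\eta)$, uniformly on $X$. Fix $\alpha\in Q_\pm$. In a neighborhood of $t=\pm r$, and for small $\eta$,
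\[
\varphi_\eta(\gamma_\alpha(t))=t+\eta\,\omega_\alpha\,,\qquad\omega:=s\mathbf 1_{\F}-s'\mathbf 1_{\F'}\,.
\]
Therefore
\[
\mm_\alpha(\pm\varphi_\eta\geqslant r)-\mm_\alpha(E_\pm)=\pm\eta\,\omega_\alpha\,w_\alpha(\pm r)+o(\eta)\,.
\]
The left side is $O(\eta)$ uniformly in $\alpha\in Q_\pm$, because these needles have length at least $2r$. For $\alpha\notin Q_\pm$ the left side is non-negative, since $\mm_\alpha(E_\pm)=0$, while $\pm\omega_\alpha\leqslant0$.

Put $P_\pm=\int_\F w_\alpha(\pm r)\,\dd\qq$ and $P_\pm'=\int_{\F'}w_\alpha(\pm r)\,\dd\qq$. Dominated convergence gives
\[
\liminf_{\eta\to0}\frac{\mm(\pm\varphi_\eta\geqslant r)-\mm(E_\pm)}\eta\geqslant\pm(sP_\pm-s'P_\pm')\,.
\]
We have $P_+>\varrho_0P_-$ and $P_+'<\varrho_0P_-'$. With $s=\varrho_0P_-'$ and $s'=P_+$, the right side is positive for both signs. Both sets have grown, which contradicts maximality and proves \eqref{eq:cmc}.

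\textbf{Step 3: comparison with the model.}
Choose $\varrho_0\in(0,\infty)$ between the two sides of \eqref{eq:cmc}. There is a $c$ with $[-r,r]\subset(t_-,t_+)$ and $J_c(r)/J_c(-r)=\varrho_0$. By Lemma~\ref{lem:needle},
\[
\big(j_c^2\,(y/j_c)'\big)'=j_c\,(y''+\kappa^2y)\geqslant0\,.
\]
So $y/j_c=(w_\alpha/J_c)^{-1/\nu}$ is a convex function of $\int^tj_c^{-2}$.

For almost every $\alpha\in Q_+$, the value of this function at $r$ is at least its value at $-r$. Hence $w_\alpha/J_c$, extended by zero, is non-increasing on $[r,t_+)$. On $(-r,r)$ it is at least its value at $r$.

Let $p=\int w_\alpha\,\dd\qq$ be the density of $\varphi_\sharp\mm$. Then $p/J_c$ is non-increasing on $(r,t_+)$ and bounded there by $p_+:=\int_{Q_+}w_\alpha(r)\,\dd\qq/J_c(r)$. Since $J_c$ is convex and $J_c(0)=1$,
\[
2rP\geqslant\mm(|\varphi|<r)\geqslant p_+\int_{-r}^rJ_c\geqslant2rp_+\,.
\]
Thus $p\leqslant PJ_c$ on $(r,t_+)$. In the same way, $p/J_c$ is non-decreasing and at most $P$ on $(t_-,-r)$.

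\textbf{Step 4: the limit $r\to0$.}
Write $\varphi_r,c_r$ for the objects just built. After passing to a subsequence and possibly changing the sign of $\varphi_r$, we may assume that $c_r\geqslant0$ and that $\varphi_r\to\varphi$ locally uniformly. The laws of $\varphi_r$ then converge weakly.

Suppose $c_r\to\infty$ along a subsequence, and let $\delta=\pi/(4\kappa)$. Then
\[
\mm(-\delta<\varphi_r<r)\leqslant2rP+P\int_{-\delta}^0J_{c_r}\to0\,.
\]
So $\{\varphi\leqslant-\delta\}$ and $\{\varphi\geqslant0\}$ have positive measure, while the open set $\{-\delta<\varphi<0\}$ is null. This is impossible, since $X$ is connected and $\mm$ has full support.

We may therefore assume $c_r\to c$. Helly's selection theorem and $\mm(|\varphi_r|<r)\to0$ give (i). In particular $\mu$ has no atom at $0$, and (ii) follows from the constraints in Step 1.

For (iii) we use an observation of \cite{Ben}: level sets are competitors in the definition of $h$. For almost every $t\in(0,t_+)$, the perimeter of $\{\varphi\leqslant t\}$ is at most $P\theta(t)J_c(t)$. With $U(t)=\int_0^t\theta J_c$, property (ii) then gives $U'\geqslant h(1/\bar h-U)$. Integrating yields (iii) for $t>0$, and the case $t<0$ is symmetric.
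\end{proof}

\section{Upper bounds on KK masses}\label{sec:bounds}

\subsection{The lightest mass}

\begin{theorem}\label{th:first}
Let $X$ be admissible with $\Lambda<0$. Define $\ell_h$ by \eqref{eq:first}, with $\ell_0=\pi L$. Then $m_1^2\leqslant\B(\ell_h)$. Equality holds for every slab.
\end{theorem}

\begin{proof}
Apply Prop.~\ref{prop:red} with $\nu=d-1$ and any $\bar h>h$. Choose $a<0<b$ with $\int_a^0J_c=\int_0^bJ_c=1/\bar h$. Let $\lambda$ be the first non-zero Neumann eigenvalue of $([a,b],J_c\,\dd t)$. Let $u$ be an increasing eigenfunction, extended by constants to $\R$, with positive and negative parts $u_\pm$.

The function $\Psi=J_cu_+u'$ is non-negative, and $\Psi'=J_c(u_+'^2-\lambda u_+^2)$. From $J_cu'(t)=\lambda\int_t^bJ_cu$ we get
\[
\Psi(t)\leqslant\lambda u(b)^2\int_t^bJ_c\,.
\]
Set $\theta(0)=1$. By (i), for $\xi\in(0,1)$ the set $\{\theta>\xi\}\cap[a,b]$ is an interval with ends $a_\xi\leqslant0\leqslant b_\xi$. Therefore
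\begin{align*}
\int_a^b(u_+'^2-\lambda u_+^2)\,\dd\mu&=\int_0^1\big(\Psi(b_\xi)-\Psi(a_\xi)\big)\,\dd\xi\\
&\leqslant\lambda u(b)^2\int_0^b(1-\theta)J_c\ \leqslant\ \lambda u(b)^2\,\mu([b,\infty))\,,
\end{align*}
where the last step is (ii). This says that $\int_\R u_+'^2\,\dd\mu\leqslant\lambda\int_\R u_+^2\,\dd\mu$. The sign of $c$ was not used, so by reflection the same holds for $u_-$.

The functions $u_\pm\circ\varphi$ are non-zero by (i) and (ii), and they live on disjoint sets. Hence $m_1^2\leqslant\lambda$. Lemma~\ref{lem:center} gives $\lambda\leqslant\B(\ell_{\bar h})$. Now let $\bar h\downarrow h$, using \eqref{eq:small} if $h=0$. Equality for slabs follows from \eqref{eq:hslab}.
\end{proof}

\begin{remark}
An admissible space is also admissible for $d=3$, where \eqref{eq:schr} is explicit. So for every $d\geqslant3$,
\[
m_1^2\leqslant\frac{|\Lambda|}2\left[\Big(\frac2\pi\arctan\frac{\sqrt{|\Lambda|/2}}h\Big)^{-2}-1\right].
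\]
For $d=4$ and $hL\to0$, \eqref{eq:small} gives $m_1^2\leqslant(\frac32+o(1))\,h/L$.
\end{remark}

\subsection{The whole tower}

Higher eigenfunctions oscillate, so the previous argument does not apply to them. Instead we map $X$ onto a model interval by matching volumes. Because $J_c$ blows up at a finite distance, this map need not contract lengths everywhere. Property (iii) shows that it does so on a long enough range.

\begin{theorem}\label{th:tower}
Let $X$ be admissible with $\Lambda\leqslant0$. Then \eqref{eq:tower} holds for every $k\geqslant1$.
\end{theorem}

\begin{proof}
The second inequality in \eqref{eq:tower} is Cheeger's. For the first we may assume $\Lambda<0$, since the case $\Lambda=0$ follows by a limit. If $h=0$, then $m_1=0$ by Th.~\ref{th:first}. The kernel of the Laplacian consists of the constants, so $0$ is then in the essential spectrum and all $m_k$ vanish.

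Assume $h>0$. Take $\nu=2$, so that $\kappa^2=|\Lambda|/2$, and choose units in which $h^2+4\kappa^2=1$. We must show that $m_k^2\leqslant(k\pi/2)^2-\kappa^2$.

Apply Prop.~\ref{prop:red} with $\bar h=h\sqrt{1+\kappa^2/54}$. Lemma~\ref{lem:beta} provides $\beta_\pm\in[0,|t_\pm|)$ such that
\begin{equation}\label{eq:beta}
\beta_++\beta_-=2\,,\qquad\Big|\int_0^{\pm\beta_\pm}J_c\Big|\leqslant\frac{1-\ee^{-h(|t_\pm|-\beta_\pm)}}{\bar h}\,.
\end{equation}
We construct a $1$-Lipschitz map $\Theta:\R\to[-\beta_-,\beta_+]$, with $\Theta(0)=0$, such that $\Theta_\sharp\mu$ equals $J_c\,\dd t$ plus atoms at the two ends. We do so for $t\geqslant0$. The other half is obtained by reflection, which replaces $c$ by $-c$.

Let $W(t)=\int_0^tJ_c=S(t)/j_c(t)$ and $U(t)=\int_0^t\theta J_c$. By (iii) and \eqref{eq:beta}, there is a first $t_1\leqslant t_+-\beta_+$ with $U(t_1)=W(\beta_+)$. Put $\Theta=W^{-1}\circ U$ on $[0,t_1]$, and $\Theta=\beta_+$ afterwards. This has the required push-forward.

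For $t\in(0,t_1)$ we have $\Theta(t)\leqslant t\leqslant t_+-\Theta(t)$. Monotonicity of $\theta$ gives $\theta(t)W(t)\leqslant U(t)=W(\Theta(t))$. Hence, almost everywhere,
\[
\Theta'(t)=\frac{\theta(t)J_c(t)}{J_c(\Theta(t))}\leqslant\frac{(W/J_c)(\Theta(t))}{(W/J_c)(t)}\,.
\]
Now $W/J_c=Sj_c=\sqrt{c^2+\kappa^2}\,S(t)\,S(t_+-t)$. This function is symmetric about $t_+/2$ and increasing on $(0,t_+/2)$. Therefore $\Theta'\leqslant1$.

Let $F$ be in the span of the first $k+1$ Neumann eigenfunctions of $([-\beta_-,\beta_+],J_c\,\dd t)$. By \eqref{eq:schr}, the largest of their eigenvalues is $(k\pi/2)^2-\kappa^2$. Since $F'$ vanishes at both ends, $u=F\circ\Theta\circ\varphi$ satisfies
\[
\int|\nabla u|^2\dd\mm\leqslant P\int F'^2J_c\,,\qquad\int u^2\dd\mm\geqslant P\int F^2J_c\,.
\]
The min-max principle concludes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
For slabs with $\ell\to0$, \eqref{eq:schr} and \eqref{eq:hslab} give
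\begin{equation}\label{eq:thin}
m_k^2+\frac{|\Lambda|}2=\frac{k^2\pi^2}{\ell^2}+O(\ell^2)\,,\qquad h\ell\to2\,.
\end{equation}
So the coefficient of $h^2$ in \eqref{eq:tower} cannot be lowered for any $k$, $d$ or $\Lambda$. For $d=3$ the error term vanishes for every $\ell$. The ratio bound is then optimal up to the factor $\pi^2$ at every value of $m_1L$.

We expect that $\pi^2$ can be replaced by $1$. The next theorem proves this, under its hypotheses, for $k=2$. For $k\geqslant4$ the question is left open in \cite{TZ} even for convex domains.
\end{remark}

\subsection{Consecutive levels}

\begin{theorem}\label{th:gap}
Let $d\geqslant4$, and let $X$ be compact and admissible with $\Lambda\leqslant0$. Suppose that, outside a closed null set, $X$ is a smooth weighted manifold satisfying \eqref{eq:rec}. Then for every eigenvalue $\lambda>0$ there is an eigenvalue in $(\lambda,\,4\lambda+\frac32|\Lambda|\,]$. In particular, \eqref{eq:gap} holds for all $k\geqslant1$.
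\end{theorem}

\begin{proof}
Let $u$ be an eigenfunction for $\lambda$, and let $q=|\nabla u|^2$. On a compact $\RCD(K_0,N_0)$ space the spectrum is discrete and $u$ is Lipschitz \cite{Jiang}. By \cite[Lemma~3.2]{Sav}, $q\in W^{1,2}\cap L^\infty$, and
\begin{equation}\label{eq:BE}
\mathcal G(\phi):=\int\Big(\lambda q\phi-\frac12\nabla q\cdot\nabla\phi\Big)\dd\mm\geqslant K_0\int q\phi\,\dd\mm\qquad\text{for }0\leqslant\phi\in W^{1,2}.
\end{equation}
If $\phi$ has compact support in the smooth part, Bochner's formula gives $\mathcal G(\phi)=\int\phi\,\Gamma_2\,\dd\mm$, where
\[
\Gamma_2=|\Hess u|^2+(\Ric-\Hess f)(\nabla u,\nabla u)\,.
\]

\textbf{Step 1: a pointwise inequality.}
At a smooth point with $q>0$, let $e=\nabla u/\sqrt q$. Let $a$ be the trace of $\Hess u$ on $e^\perp$, and let $b=\nabla f\cdot\nabla u$. By \eqref{eq:rec} and $d\geqslant4$,
\[
\Gamma_2\geqslant\frac{|\nabla q|^2}{4q}+\frac{a^2}{n-1}-\frac{b^2}{n+2}+\Lambda q\ \geqslant\ \frac{|\nabla q|^2}{4q}-\frac{(a+b)^2}3+\Lambda q\,.
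\]
The second step is Cauchy--Schwarz; for $n=1$ the terms in $a$ are absent. The eigenvalue equation gives $a+b=-\partial_e(q+\lambda u^2)/(2\sqrt q)$. Hence
\begin{equation}\label{eq:point}
4q\,\Gamma_2\geqslant|\nabla q|^2-\tfrac13|\nabla(q+\lambda u^2)|^2+4\Lambda q^2\,.
\end{equation}
This also holds at smooth points with $q=0$, where both sides vanish.

\textbf{Step 2: integration.}
Let $\chi$ be a cutoff with compact support in the smooth part. Apply \eqref{eq:point} to $\mathcal G(\chi q)$ and \eqref{eq:BE} to $\mathcal G((1-\chi)q)$, add the results, and let $\chi\uparrow1$ almost everywhere. The term with $K_0$ tends to zero, and we obtain
\begin{equation}\label{eq:int}
\int\Big[3|\nabla q|^2-\tfrac13|\nabla(q+\lambda u^2)|^2-4(\lambda-\Lambda)q^2\Big]\dd\mm\leqslant0\,.
\end{equation}

\textbf{Step 3: sum rules.}
Expand $u^2=\sum_ig_iu_i$ in orthonormal eigenfunctions with eigenvalues $\lambda_i$. The Laplacian of $u^2$ is $2\lambda u^2-2q$, so $q=\frac12\sum_i(2\lambda-\lambda_i)g_iu_i$.

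Testing the eigenvalue equation with $u^3$ gives $3\int|\nabla u^2|^2=4\lambda\int u^4$, that is, $\sum_ig_i^2(3\lambda_i-4\lambda)=0$. Since $(2\lambda-x)^2+\lambda(3x-4\lambda)=x(x-\lambda)$, it follows that
\begin{equation}\label{eq:sum1}
\sum_ig_i^2\,\lambda_i(\lambda_i-\lambda)=4\int q^2\dd\mm>0\,.
\end{equation}
Insert the expansion into \eqref{eq:int}, and use \eqref{eq:sum1} together with
\[
3x(2\lambda-x)^2-\tfrac13x(4\lambda-x)^2=\tfrac43x(x-\lambda)(2x-5\lambda)\,.
\]
The result is
\begin{equation}\label{eq:sum2}
\sum_ig_i^2\,\lambda_i(\lambda_i-\lambda)\Big(\lambda_i-4\lambda-\tfrac32|\Lambda|\Big)\leqslant0\,.
\end{equation}
Suppose no eigenvalue lies in $(\lambda,4\lambda+\frac32|\Lambda|]$. Then every term in \eqref{eq:sum2} is non-negative. By \eqref{eq:sum1}, some $g_i$ with $\lambda_i>\lambda$ is non-zero, and its term is positive. This is a contradiction.
\end{proof}

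\begin{remark}
By \eqref{eq:thin}, thin slabs have $m_2^2-4m_1^2\to\frac32|\Lambda|$ while $m_1\to\infty$. So the factor $4$ cannot be lowered at all, and with this factor the constant $\frac32$ cannot be lowered either.
\end{remark}

\section{Scale separation}\label{sec:scale}

Two sufficient conditions for $m_1L\gg1$ were given in \cite[Sec.~7.1]{DDMT}: $\mathrm{diam}\,X\ll L$, and $hL\gg1$. The first is not necessary under the REC. For example, an interval with $f=ax$, $a>0$, satisfies \eqref{eq:rec} and has $m_1\geqslant a/2$, whatever its length.

The second condition is necessary. By Th.~\ref{th:tower} and Cheeger's inequality,
\[
\frac h2\leqslant m_1\leqslant\frac\pi2\sqrt{h^2+2|\Lambda|}\,.
\]
Hence, along any family of admissible AdS$_d$ vacua, $m_1L\to\infty$ if and only if $hL\to\infty$. In that limit $h$ determines $m_1$ to within a factor $\pi$, however steep the warping. A single region whose area-to-volume ratio is $O(1/L)$, and which holds at most half of the volume, rules out scale separation.

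The same bounds limit how far a massive graviton can be isolated. For $\Lambda=0$ we have $m_k\leqslant\pi k\,m_1$, so one light massive graviton brings down the whole tower, as the spin-two conjecture \cite{KLP} predicts.

In AdS, one graviton can be much lighter than $1/L$, but the next one cannot then be much heavier than $1/L$. For $d=4$, Th.~\ref{th:gap} gives
\[
m_2^2L^2\leqslant\tfrac92+4m_1^2L^2\,.
\]
This is close to optimal also when $m_1L\to0$. On the full interval $(t_-,t_+)$, the operator \eqref{eq:schr} with $c=0$ and $\nu=3$ has second eigenfunction $\sin\kappa t\,\cos^{3/2}\kappa t$, with eigenvalue $4/L^2$. By domain monotonicity, every slab has $m_2^2L^2\geqslant4$.

\appendix

\section{Off-center slabs}

\begin{lemma}\label{lem:center}
Let $\nu\geqslant2$, $M>0$ and $c\geqslant0$. Choose $a,b$ with $\int_a^0J_c=\int_0^bJ_c=M$, and let $\lambda(c)$ be the first non-zero Neumann eigenvalue of $([a,b],J_c\,\dd t)$. Then $\lambda(c)\leqslant\lambda(0)$.
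\end{lemma}

\begin{proof}
Use the volume coordinate $y=\int_0^tJ_c$, and write $J_c=I_c(y)$. For an eigenfunction $u$, the flux $G=J_c\,\partial_tu$ solves $-\partial_y^2G=\lambda I_c^{-2}G$ with $G(\pm M)=0$. Therefore
\begin{equation}\label{eq:string}
\lambda(c)=\min_{G(\pm M)=0}\ \frac{\int G'^2\,\dd y}{\int I_c^{-2}G^2\,\dd y}\,.
\end{equation}
For $c=0$ the minimizer is even, positive and concave. Its square is thus a superposition of indicator functions of intervals $[-z,z]$. So it suffices to show that $R=\int_{-z}^zI_c^{-2}\,\dd y$ is smallest at $c=0$, for each $z>0$.

The function $I_0$ is even, and $I_0''=\nu\kappa^2\cos^{\nu-2}\kappa t$ is positive and non-increasing in $|y|$. Since $J_c$ is a rescaled translate of $J_0$,
\[
I_c(y)=\frac{I_0(s+I_0(s)\,y)}{I_0(s)}\,,
\]
where $s\geqslant0$ increases with $c$ and vanishes at $c=0$. Write $I=I_c$, $H=I'(0)\geqslant0$, $T=1+Hy$ and $\chi=T/I$. Then $I_0(s)\,\partial_sI=TI'-HI=-I^2\chi'$, so
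\[
I_0(s)\,\partial_sR=\int_{-z}^z\frac{2\chi'}I\,\dd y=H\int_{-z}^z\frac{\dd y}{I^2}+\Big[\frac T{I^2}\Big]_{-z}^z\,.
\]
If $Hz\geqslant1$, the last expression is positive.

Suppose $Hz<1$, so that $T>0$. The function $TI'-HI$ vanishes at $0$ and has derivative $TI''>0$. Hence $\chi$ increases for $y<0$, where $T\leqslant1$, and decreases for $y>0$, where $T\geqslant1$. It follows that
\[
\int_{-z}^z\frac{2\chi'}I\,\dd y=\int_{-z}^z\frac{(\chi^2)'}T\,\dd y\geqslant\chi(z)^2-\chi(-z)^2\,.
\]
For $y\geqslant0$ we have $I''(y)\leqslant I''(-y)$, which gives $I(z)-I(-z)\leqslant2Hz$. Convexity gives $I(z)+I(-z)\geqslant2$. Together these imply $(1-Hz)I(z)\leqslant(1+Hz)I(-z)$, that is, $\chi(-z)\leqslant\chi(z)$. So $\partial_sR\geqslant0$ in all cases.
\end{proof}

Now take $\nu=d-1$, $c=0$, $M=1/h$ and $G=M-|y|$ in \eqref{eq:string}. As $h\to0$, this gives
\begin{equation}\label{eq:small}
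\B(\ell_h)\leqslant\frac{(2+o(1))\,h}{\int_{-\pi L/2}^{\pi L/2}\cos^{d-1}(x/L)\,\dd x}\,.
\end{equation}

\section{The length of the target interval}

\begin{lemma}\label{lem:beta}
Let $\nu=2$, $c\geqslant0$, and $h,\kappa>0$ with $h^2+4\kappa^2=1$. Put
\[
\bar h=h\sqrt{1+\kappa^2/54}\,,\qquad c'=\min\{c,\tfrac12\}\,,\qquad\beta_-=\frac1{1-c'}\,,\qquad\beta_+=2-\beta_-\,.
\]
Then $\beta_\pm<|t_\pm|$, and \eqref{eq:beta} holds.
\end{lemma}

\begin{proof}
If $\beta_+=0$, there is nothing to prove for the upper sign. In all other cases, fix a sign and set
\[
\beta=\beta_\pm\,,\qquad\zeta=|t_\pm|-\beta\,,\qquad Y=\kappa\cot\kappa\beta\mp c\,,\qquad Z=\frac h{1-\ee^{-h\zeta}}\,.
\]
The integral in \eqref{eq:beta} equals $1/Y$ in absolute value. So we must show that $\zeta>0$ and $Y\geqslant Z\sqrt{1+\kappa^2/54}$.

We use two elementary bounds. First, $\kappa\beta\leqslant1$ and $x\cot x\geqslant1-x^2/2$ on $(0,1]$, so
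\begin{equation}\label{eq:Y}
Y\geqslant\frac1\beta\mp c-\frac{\kappa^2\beta}2\,.
\end{equation}
Second, if $\zeta>0$ and $y=h\zeta/2$, then
\begin{equation}\label{eq:Z}
\zeta^2(Z^2-h^2)=(2-\ee^{-2y})\frac{y^2}{\sinh^2y}\leqslant\frac{2-\ee^{-2y}}{1+y^2/3}\leqslant\frac53\,.
\end{equation}
The last step follows from $\ee^{-2y}\geqslant\frac23(1-y)\geqslant\frac13-\frac59y^2$.

\emph{Lower sign.} By \eqref{eq:Y}, $Y\geqslant1-\kappa^2$, so $Y^2\geqslant h^2+2\kappa^2$. Since $\kappa<\frac12$, we have $\kappa\beta\leqslant\frac12+c'$ and $\arctan(c/\kappa)\geqslant\arctan2c'\geqslant c'$. Hence $\kappa\zeta\geqslant(\pi-1)/2>1$. Then \eqref{eq:Z} gives $Z^2\leqslant h^2+\frac53\kappa^2$.

\emph{Upper sign.} Here $c<\frac12$ and $\beta=(1-2c)/(1-c)\leqslant1$. Thus $1/\beta-c=1+2c^2/(1-2c)\geqslant1+2c^2$. With $\rho^2=c^2+\kappa^2$, \eqref{eq:Y} gives $Y>0$ and
\[
Y^2\geqslant2Y-1\geqslant1+4c^2-\kappa^2\geqslant h^2+3\rho^2\,.
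\]
For $0\leqslant t\leqslant\beta$, using $c=1-1/\beta_-$ and $\beta=2-\beta_-$,
\[
1-j_c(t)\leqslant\frac\beta8+c\beta=\frac{13}4-\frac98\beta_--\frac2{\beta_-}\leqslant\frac14\,.
\]
So $\beta<t_+$. Since $j_c(\beta)=\rho\,S(\zeta)\leqslant\rho\zeta$, we get $\zeta\geqslant3/(4\rho)$. Then \eqref{eq:Z} gives $Z^2\leqslant h^2+\frac{80}{27}\rho^2$.

For both signs, $Y>0$, $Y^2-Z^2\geqslant\kappa^2/27$ and $Z^2\leqslant2$. The claim follows.
\end{proof}

\end{document}
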